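# A short proof of elliptic stochastic quantization for the sinh-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barashkov and De Vecchi proved that, for $\beta^2<4\pi$, the elliptic sinh-Gordon equation on $\mathbb R^4$ driven by white noise has a unique solution, whose restriction to a plane is the $\cosh(\beta\varphi)_2$ Euclidean field. We give a short, self-contained proof. The Malliavin derivative of an approximate solution lies between $0$ and the free Green function, so the a priori estimates reduce to Gaussian computations. We also prove the underlying Parisi–Sourlas dimensional reduction, by Gaussian integration by parts and without supersymmetry. The argument covers the whole subcritical range $\beta^2<8\pi$.

## 1. Introduction

### 1.1 The theorem

Fix $m,\lambda>0$ and $\alpha\in\mathbb R$, and put
$$\beta=\frac{\alpha}{\sqrt{4\pi}},\qquad \kappa=\frac{\alpha^2}{(4\pi)^2}=\frac{\beta^2}{4\pi},\qquad \gamma=\frac{\lambda\alpha}{2}.$$
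Write points of $\mathbb R^4$ as $a=(x,z)\in\mathbb R^2\times\mathbb R^2$, and let $\langle a\rangle=(1+|a|^2)^{1/2}$. Let $\xi$ be white noise on $\mathbb R^4$. The equation is
$$(m^2-\Delta)\phi+\lambda\alpha:\!\sinh(\alpha\phi)\!:\;=\xi .$$

Let $p_s$ be the kernel of $e^{-s(m^2-\Delta)}$, and set
$$G=\int_0^\infty p_s\,ds,\qquad C=G*G=\int_0^\infty s\,p_s\,ds. \tag{1}$$
The field $W=G*\xi$ has covariance $C$, and $e^{\alpha^2C(a)}\lesssim 1+|a|^{-2\kappa}$. For $\kappa<2$ this is locally integrable. Hence the series $\mu^\pm=\sum_k\frac{(\pm\alpha)^k}{k!}:\!W^k\!:$ converge in $L^2(\Omega)$ against test functions. Their sums are positive random measures, the Gaussian multiplicative chaoses of $W$. As in [1], the equation means that $\phi=W+u$, where
$$(m^2-\Delta)u+\gamma\big(e^{\alpha u}\mu^+-e^{-\alpha u}\mu^-\big)=0. \tag{2}$$

We call $u\in L^1_{\rm loc}(\mathbb R^4)$ a *solution* if:

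- $\mu^\pm$-almost every point is a Lebesgue point of $u$;
- with $u$ given its Lebesgue values, $e^{\pm\alpha u}\in L^1_{\rm loc}(\mu^\pm)$ and (2) holds in distributions.

It has *polynomial growth* if $\int\langle a\rangle^{-\ell}|u|\,da<\infty$ for some $\ell$. The restriction $u(x_0,\cdot)$ is also defined by Lebesgue values, and $W(x_0,f)=\xi\big(G*(\delta_{x_0}\otimes f)\big)$.

Let $\Lambda=\varepsilon(\mathbb Z/N\mathbb Z)^2$. Let $\pi_{\varepsilon,N}$ be the probability measure with density proportional to
$$\exp\Big(-4\pi\lambda\,\varepsilon^2\sum_{z\in\Lambda}:\!\cosh\beta\varphi(z)\!:\Big)$$
with respect to the lattice free field of covariance $(m^2-\Delta_\Lambda)^{-1}$. Viewing $\varphi$ as a periodic step function makes $\pi_{\varepsilon,N}$ a measure on $\mathcal S'(\mathbb R^2)$. Finally, $B^s_{p,q,\ell}$ denotes the Besov space on $\mathbb R^4$ with weight $\langle a\rangle^{-\ell}$.

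**Theorem 1.** *Let $\kappa<2$, that is, $\beta^2<8\pi$.*

*(a) Almost surely, (2) has exactly one solution $u$ of polynomial growth. It is a measurable function of $\xi$.*

*(b) Almost surely, $W\in B^{-\delta}_{\infty,\infty,\ell}$ and $u\in B^{2-\kappa-\delta}_{2,2,\ell}$ for all $\delta>0$ and $\ell>2$.*

*(c) As $\varepsilon\to0$ and $\varepsilon N\to\infty$, the measures $\pi_{\varepsilon,N}$ converge weakly to a measure $\pi$. Iterated limits $\lim_{\varepsilon_i\to0}\lim_{N_k\to\infty}\pi_{\varepsilon_i,N_k}$ exist along suitable sequences, and every such limit equals $\pi$. For each $x_0\in\mathbb R^2$, the restriction $\phi(x_0,\cdot)$ is almost surely a tempered distribution, and $\sqrt{4\pi}\,\phi(x_0,\cdot)$ has law $\pi$.*

For $|\alpha|<4\pi$, that is $\kappa<1$, this gives Theorem 1.1 of [1], with $p=2$ and any $\delta>0$. The iterated limit is the definition of the $\cosh(\beta\varphi)_2$ measure in [1, Definition 4.1].

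We display the factor $\sqrt{4\pi}$ in the field and the factor $4\pi$ in the coupling, which the statement in [1] leaves implicit. The normalization is forced, since $W(x_0,\cdot)$ has covariance $(4\pi)^{-1}(m^2-\Delta)^{-1}$. The appendix checks that our uniqueness class contains that of [1], and recovers the further integrability statements of [1, Theorem 4.2].

### 1.2 Previous work and what is new

The $\cosh$ model goes back to Albeverio and Høegh-Krohn [2]. Dimensional reduction was discovered by Parisi and Sourlas [3]. Building on Klein, Landau and Perez [4], Albeverio, De Vecchi and Gubinelli [5] proved it for finitely many components by supersymmetry. They remarked that an elementary proof seemed available only in the Gaussian case. In [6] they treated a single exponential for $\beta^2<4\pi(8-4\sqrt3)$.

The elliptic sinh-Gordon theorem is due to Barashkov and De Vecchi [1], for $\beta^2<4\pi$. To my knowledge theirs is the only previous proof. The parabolic equation on the torus was solved by Kusuoka and Nagoji [7] for $\beta^2<4\pi$, and by Chevyrev and Hofstetter [8] for $\beta^2<8\pi$. Those papers do not treat the elliptic problem.

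The proof below is new, and so, to my knowledge, is the range $4\pi\le\beta^2<8\pi$ for the elliptic equation. It uses no result from [1] or [3–8].

| In [1] | Here |
|---|---|
| Supersymmetric dimensional reduction, quoted from [5] | Proved by integration by parts (§3) |
| Lattice Besov spaces, extension operators, Besov convergence of the chaos | Vague convergence of measures (§4.1, §5) |
| Energy estimates and an inductive bootstrap | One Gaussian comparison (§4.2) |
| Anisotropic Besov estimates for restriction to a plane | A first moment bound (§6) |
| Three successive limits of solutions | One limit |

Several ideas are borrowed. Section 2 is Kato's inequality for measures, as in Brezis and Ponce [9]; Kato's inequality is also the basic tool of [8]. Gubinelli, Hofmanová and Rana [10] estimated the Malliavin derivative of the exponential model to prove decay of correlations. Identity (6) is a form of the Ward identity of the supersymmetry of [3]. Lemma 5 identifies the chaos through Cameron–Martin shifts, as in Shamov [11]. The Hölder step in Lemma 7 is a soft version of the removal of thick points in Berestycki [12].

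### 1.3 Standard tools

We use the Malliavin derivative $D$, its domain $\mathbb D^{1,2}$, the chain rule and Gaussian integration by parts [13, §1.2]. We also use Skorokhod's representation theorem and the following two facts.

- **Gaussian concentration** [14, §5.1]. If $X\in\mathbb D^{1,2}$ is centred and $\|DX\|_{L^2}\le s$ almost surely, then $\mathbb Ee^X\le e^{s^2/2}$ and $\mathbb EX^2\le s^2$.
- **The Gyöngy–Krylov criterion** [15, Lemma 1.1]. Random elements of a Polish space converge in probability if every pair of subsequences has a further subsequence whose joint laws converge to a law carried by the diagonal.

By symmetry we assume $\alpha\ge0$. Implicit constants may depend on $m,\lambda,\alpha$, but never on the lattice.

## 2. Uniqueness

**Proposition 2.** *For any positive Radon measures $\mu^\pm$, equation (2) has at most one solution of polynomial growth.*

*Proof.* Let $u,u'$ be solutions and $w=u-u'$. Then $\Delta w$ is the locally finite measure
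$$\tau=m^2w\,da+\gamma(e^{\alpha u}-e^{\alpha u'})\mu^++\gamma(e^{-\alpha u'}-e^{-\alpha u})\mu^- .$$
It is carried by the Lebesgue points of $w$, and each of its three terms has the sign of $w$.

Let $\rho_r$ be a radial mollifier supported in $B(0,r)$. Put $w_r=\rho_r*w$ and $\Phi(s)=\sqrt{s^2+\epsilon^2}$. For $0\le f\in C_c^\infty$, convexity of $\Phi$ gives
$$\int\Phi(w_r)\Delta f\ \ge\ \int f\,\Phi'(w_r)\Delta w_r=\int\rho_r*\big(f\Phi'(w_r)\big)\,d\tau .$$
At a Lebesgue point $a$ we have $\sup_{B(a,r)}|w_r-w(a)|\to0$. Letting $r\to0$ and then $\epsilon\to0$, dominated convergence gives
$$\Delta|w|\ \ge\ \operatorname{sgn}(w)\,\tau=|\tau|\ \ge\ m^2|w|. \tag{3}$$
By polynomial growth, we may test (3) against the positive Schwartz function $G*e^{-|\cdot|^2}$. This gives $\int|w|e^{-|a|^2}da\le0$, so $w=0$. ∎

## 3. Dimensional reduction

Let $U\in C^2(\mathbb R^d)$ satisfy $m^2\le\nabla^2U\le M$, and let $\zeta$ be $\mathbb R^d$-valued white noise on $\mathbb R^2$. Let $g$ denote both the operator $(M-\Delta)^{-1}$ on $\mathbb R^2$ and its kernel. The kernel is positive, square integrable and exponentially decaying. It has integral $1/M$, and $g(x)=\frac1{2\pi}\log\frac1{|x|}+O(1)$ near $0$.

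**Proposition 3.** *The equation $-\Delta\phi+\nabla U(\phi)=\zeta$ has a unique solution in $C_b(\mathbb R^2;L^2(\Omega))$, and $(\zeta,\phi)$ is stationary. Let $B$ be multiplication by $M-\nabla^2U(\phi)$. Then for $h\in L^2(\mathbb R^2;\mathbb R^d)$,*
$$\langle D\phi(x),h\rangle=(Rh)(x),\qquad R=\big(-\Delta+\nabla^2U(\phi)\big)^{-1}=\sum_{k\ge0}(gB)^kg. \tag{4}$$
*The law of $\phi(x)$ has density proportional to $e^{-4\pi U}$.*

*Proof.* **Step 1: the solution.** The map $b(y)=My-\nabla U(y)$ is $(M-m^2)$-Lipschitz. The equation reads $\phi=g*\zeta+g*b(\phi)$, and the right side is a contraction with ratio $1-m^2/M$. This gives existence, uniqueness and stationarity.

By the chain rule, the same estimate bounds the Picard iterates in $\mathbb D^{1,2}$, uniformly in $x$. Hence $\phi(x)$ is bounded in $\mathbb D^{1,2}$. Differentiating the fixed point equation and iterating gives (4). The operator $R$ is self-adjoint and maps $L^2$ to $H^2$ with a deterministic bound. In particular $\phi(f)=\int\phi\cdot f$ satisfies $D\phi(f)=Rf$.

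**Step 2: a Ward identity.** Let $f\in C_c^\infty(\mathbb R^2;\mathbb R^d)$ and $i\in\{1,2\}$. We first show that, for every $X\in\mathbb D^{1,2}$,
$$\mathbb E[X\,\phi(\partial_if)]=\mathbb E\langle DX,\partial_iRf\rangle. \tag{5}$$
By density, take $X=\Psi(\zeta(v_1),\dots,\zeta(v_k))$ with $\Psi\in C_b^\infty$ and $v_j\in C_c^\infty$. By stationarity, $\mathbb E[X\phi(f)]$ is unchanged when $f$ and all the $v_j$ are translated together. Differentiate this identity and apply Gaussian integration by parts:
$$\begin{aligned}\mathbb E[X\phi(\partial_if)]&=-\sum_j\mathbb E\big[\partial_j\Psi\;\phi(f)\,\zeta(\partial_iv_j)\big]\\&=-\sum_j\mathbb E\big[\partial_j\Psi\,\langle Rf,\partial_iv_j\rangle\big]-\sum_{j,l}\mathbb E\big[\partial_l\partial_j\Psi\;\phi(f)\big]\langle v_l,\partial_iv_j\rangle .\end{aligned}$$
The double sum vanishes because $\langle v_l,\partial_iv_j\rangle$ is antisymmetric in $j,l$. The remaining term is the right side of (5).

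Now put $h=Rf$. The series (4) also converges in $L^2(e^{\epsilon|x|}dx)$ for small $\epsilon$, so $x_ih\in L^2$. Since $-\Delta(x_ih)=-x_i\Delta h-2\partial_ih$, we get
$$R(x_if-2\partial_ih)=x_ih .$$
The right side vanishes at $x=0$. By (4), $D\phi(0)$ is therefore orthogonal to $x_if-2\partial_iRf$. For $X=F(\phi(0))$ with $F\in C_c^1(\mathbb R^d)$, identity (5) becomes
$$2\,\mathbb E[X\,\phi(\partial_if)]=\mathbb E\langle DX,x_if\rangle=\mathbb E[X\,\zeta(x_if)]. \tag{6}$$

**Step 3: the law.** Fix $e\in\mathbb R^d$ and $0\le\psi\in C_c^\infty(\mathbb R^2)$ with integral $1$. Put $\psi_s=s^{-2}\psi(\cdot/s)$ and
$$J(s)=\mathbb E[X\zeta(\psi_se)]=\mathbb E\big[\nabla F(\phi(0))\cdot R(\psi_se)(0)\big].$$
We compute the growth of $J$ as $s\to0$ in two ways.

First, $R=g+g(B+BRB)g$ and $\|g*\psi_s\|_2\le\|g\|_2$. So $R(\psi_se)(0)=(g*\psi_s)(0)e+O(1)$, and
$$\frac{J(s)}{\log(1/s)}\longrightarrow\frac1{2\pi}\,\mathbb E\,\partial_eF(\phi(0)).$$

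Second, $-s\partial_s\psi_s=2\psi_s+x\cdot\nabla\psi_s$. Apply (6) with $f=\partial_i\psi_s\,e$, sum over $i$, and use the equation:
$$-sJ'(s)=2\,\mathbb E\big[X\big(\zeta(\psi_se)+\phi(\Delta\psi_s\,e)\big)\big]=2\int\psi_s(x)\,\mathbb E\big[X\,\partial_eU(\phi(x))\big]dx .$$
This tends to $2\,\mathbb E[X\partial_eU(\phi(0))]$. Integrating in $s$ shows that $J(s)/\log(1/s)$ has the same limit.

Comparing the two limits gives $\mathbb E[(\nabla F-4\pi F\nabla U)(\phi(0))]=0$. Take $F=e^{4\pi U}F_1$ with $F_1\in C_c^\infty$. It follows that the measure $e^{4\pi U}\operatorname{Law}(\phi(0))$ has zero distributional gradient, so it is a multiple of Lebesgue measure. ∎

## 4. The lattice approximation

Fix any sequence $(\varepsilon_n,N_n)$ with $1\ge\varepsilon_n\to0$ and $1\le L_n=\varepsilon_nN_n\to\infty$. Give the group $\mathbb X_n=\mathbb R^2\times\Lambda_n$ the measure $dx\,\varepsilon_n^2\sum_z$. For $a=(x,z)\in\mathbb R^4$, write $[a]=(x,[z])$, where $[z]$ is the nearest point of $\varepsilon_n\mathbb Z^2$. Let $Q_n\subset\mathbb R^4$ be the product of $\mathbb R^2$ with a square of $N_n^2$ lattice cells, centred as nearly as possible at $0$.

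We regard *fields* on $\mathbb X_n$ as functions on $\mathbb R^4$ that are periodic and constant on cells in $z$. We extend *kernels* in the same way inside $Q_n$, and by zero outside. Convolution on $\mathbb X_n$ is then
$$k\star f(a):=(k*f)([a]).$$
We use this notation for any integrable $k$ on $\mathbb R^4$.

### 4.1 Gaussian objects

Let $p^n_s$ be the kernel of $e^{-s(m^2-\Delta_x-\Delta_{\Lambda_n})}$, and define $G_n,C_n$ as in (1). Superscripts $<t$ and $>t$ restrict the integrals in (1) to $s<t$ and $s>t$.

**Lemma 4.** *For $s>0$ and $0<t\le1$,*
$$p_s^n\lesssim s^{-2},\qquad e^{\alpha^2C_n^{>t}}\lesssim t^{-\kappa},\qquad\int\big(e^{\alpha^2C_n^{<t}}-1\big)\lesssim t^2. \tag{7}$$
*The same bounds hold for the continuum kernels. In $L^1(\mathbb R^4)$ we have $G_n\to G$, $G_n^{>t}\to G^{>t}$ and $e^{\alpha^2C_n}-1\to e^{\alpha^2C}-1$. In $L^1(\mathbb R^2)$ we have $C_n(0,\cdot)\to C(0,\cdot)$.*

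*Proof.* Drop the index $n$ from $\varepsilon$ and $L$. We have
$$p^n_s(x,z)=\frac{e^{-m^2s-|x|^2/4s}}{4\pi s}\,q_s(z),\qquad 0\le q_s(z)=L^{-2}\sum_ke^{-s\omega(k)+ik\cdot[z]}\le q_s(0).$$
Here $k$ runs over the $L^2/\varepsilon^2$ points of $\frac{2\pi}L\mathbb Z^2\cap(-\frac\pi\varepsilon,\frac\pi\varepsilon]^2$. The symbol $\omega(k)=4\varepsilon^{-2}\sum_i\sin^2(\varepsilon k_i/2)$ satisfies
$$\omega\ge4|k|^2/\pi^2,\qquad 0\le|k|^2-\omega\le\varepsilon^2|k|^4/12 .$$
Comparison with an integral gives $L^{-2}\sum_ke^{-s|k|^2}\le(L^{-1}+(4\pi s)^{-1/2})^2$. Hence $q_s\lesssim1+1/s$, which gives the first bound. Moreover,
$$q_s(0)\le\frac1{4\pi s}+1+s^{-1/2}+r(s),\qquad r(s)=L^{-2}\sum_k\big(e^{-s\omega}-e^{-s|k|^2}\big)\ge0 .$$
We have $\int_0^\infty r\,ds=L^{-2}\sum_{k\ne0}(\omega^{-1}-|k|^{-2})\lesssim1$, since each summand is $O(\varepsilon^2)$. Therefore, for $0<s<t\le\infty$,
$$\alpha^2\int_s^t\tau p^n_\tau\,d\tau\le\kappa\int_s^te^{-m^2\tau}\frac{d\tau}\tau+O(1).$$
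This gives the second bound. It also gives the third, because $\int p_s^n\le1$ and $\kappa<2$:
$$\int\big(e^{\alpha^2C_n^{<t}}-1\big)=\int\!\!\int_0^t\alpha^2s\,p^n_s\exp\Big(\alpha^2\!\int_s^t\tau p^n_\tau d\tau\Big)ds\,da\lesssim\int_0^ts\,(t/s)^\kappa ds\lesssim t^2 .$$
The continuum bounds follow in the same way.

The Riemann sums $q_s$ converge pointwise to the heat kernel of $\mathbb R^2$. All these functions are probability densities, so they converge in $L^1$ by Scheffé's lemma. Integrating in $s$ gives the $L^1$ convergence of $G_n$, $G_n^{>t}$, $C_n^{>t}$ and $C_n(0,\cdot)$. By (7), $C_n^{>t}$ is bounded uniformly in $n$ and $\|e^{\alpha^2C_n}-e^{\alpha^2C_n^{>t}}\|_1\lesssim t^{2-\kappa}$. So the exponentials converge too. ∎

Identify $L^2(\mathbb X_n)$ with the functions in $L^2(\mathbb R^4)$ that are supported in $Q_n$ and constant on cells in $z$. The restriction $\xi_n$ of $\xi$ to this subspace is white noise on $\mathbb X_n$. Put
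$$W_n=(m^2-\Delta_x-\Delta_{\Lambda_n})^{-1}\xi_n,\qquad c_n=\tfrac12\alpha^2C_n(0),\qquad\mu_n^\pm=e^{\pm\alpha W_n-c_n}.$$
The field $W_n$ has covariance $C_n$. The formula for $p_s^n$ shows that $4\pi C_n(0,\cdot)$ is the kernel of $(m^2-\Delta_{\Lambda_n})^{-1}$. So the Wick ordering in $\pi_{\varepsilon_n,N_n}$ is multiplication by $e^{-c_n}$.

**Lemma 5.** *For continuous compactly supported $f$, on $\mathbb R^4$ and $\mathbb R^2$ respectively, $\mu_n^\pm(f)\to\mu^\pm(f)$ and $W_n(x_0,f)\to W(x_0,f)$ in $L^2(\Omega)$.*

*Proof.* For large $n$ the second moments are
$$\iint f(a)f(b)e^{\alpha^2C_n([a]-b)}\,da\,db\qquad\text{and}\qquad\iint f(z)f(z')C_n(0,[z]-z')\,dz\,dz'.$$
By Lemma 4 they converge to those of the claimed limits. It remains to prove weak convergence in $L^2(\Omega)$.

The variables $e^{\xi(h)-\|h\|_2^2/2}$ with $h\in C_c(\mathbb R^4)$ span a dense subspace. For large $n$, their inner products with our two variables are $\int fe^{\pm\alpha G_n\star h}$ and $\int f\,(G_n\star h)(x_0,\cdot)$. These have the required limits, because $G_n\star h\to G*h$ locally uniformly. ∎

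### 4.2 The approximate solution and Gaussian domination

Truncate the exponential by setting $e_K(s)=e^s$ for $s\le K$ and $e_K(s)=e^K(1+s-K)$ for $s>K$. Then $0\le e^s-e_K(s)\le e^{2s-K}$. Define $V$ by
$$V(0)=\lambda e^{-c_n},\qquad V'(s)=\gamma e^{-c_n}\big(e_K(\alpha s)-e_K(-\alpha s)\big).$$
The function $V$ is positive, even, convex and $C^2$, and $V''$ is bounded.

Apply Proposition 3 on $\mathbb R^{\Lambda_n}$, with inner product $\varepsilon_n^2\sum_z$, noise $\xi_n$ and potential
$$U(y)=\tfrac12\langle y,(m^2-\Delta_{\Lambda_n})y\rangle+\varepsilon_n^2\sum_zV(y_z).$$
Call the solution $\phi_n$. As $K\to\infty$, $V$ converges pointwise to $\lambda e^{-c_n}\cosh(\alpha\,\cdot)$. By Proposition 3 and dominated convergence, we can fix $K=K_n\ge3c_n+\log n$ so large that
$$\big\|\operatorname{Law}\big(\sqrt{4\pi}\,\phi_n(x_0,\cdot)\big)-\pi_{\varepsilon_n,N_n}\big\|_{\rm TV}\le1/n. \tag{8}$$

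Put $u_n=\phi_n-W_n$ and
$$\nu_n^\pm=e^{-c_n}e_K(\pm\alpha\phi_n),\qquad\nu_n=\nu_n^++\nu_n^-,\qquad\sigma_n=\gamma(\nu_n^--\nu_n^+).$$
Then $0\le\nu_n^\pm\le e^{\pm\alpha u_n}\mu_n^\pm$, and the equation for $\phi_n$ says that $u_n=G_n\star\sigma_n$. By uniqueness, all these fields are jointly stationary on $\mathbb X_n$.

**Lemma 6 (Gaussian domination).** *Pointwise, $0\le D\phi_n(a)\le DW_n(a)$. Let $X$ be a linear combination of values or averages of $\phi_n$ and $W_n$, and let $Y$ be such a combination of $W_n$ alone. If $|DX|\le DY$ pointwise, then $\mathbb Ee^X\le\mathbb Ee^Y$ and $\mathbb EX^2\le\mathbb EY^2$.*

*Proof.* For large $M$, the matrix $B=M-m^2+\Delta_{\Lambda_n}-V''(\phi_n)$ in (4) has nonnegative entries. They can only increase when $V''$ is replaced by $0$, and that replacement turns (4) into the series for $DW_n$. This proves the first claim.

Since $V$ is even, $\phi_n$ is an odd function of $\xi$, so $X$ is centred. Apply Gaussian concentration with $s=\|DY\|_2$. ∎

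We record the consequences. For $a,b\in\mathbb X_n$ and any $A,A'\in\{\mu_n^+,\mu_n^-,\nu_n^+,\nu_n^-\}$, taking $Y=\alpha W_n(a)$ and $Y=\alpha W_n(a)+\alpha W_n(b)$ gives
$$\mathbb EA(a)\le1,\qquad\mathbb E[A(a)A'(b)]\le e^{\alpha^2C_n(a-b)}. \tag{9}$$
Also $|D(2\phi_n-W_n)(a)|\le DW_n(a)$ and $\mathbb Ee^{\pm2\alpha\phi_n(a)}\le e^{4c_n}$. Hence, at every point,
$$\mathbb E\big[e^{\pm2\alpha u_n}\mu_n^\pm\big]\le1,\qquad\mathbb E\big[e^{\pm\alpha u_n}\mu_n^\pm-\nu_n^\pm\big]\le e^{3c_n-K_n}\le1/n. \tag{10}$$

### 4.3 Cutting off the Green function

Fix a continuous, radially nonincreasing, compactly supported $\chi\ge0$ that equals $1$ on the unit ball. Put $\Gamma_j=\chi(\cdot/j)\,G^{>2^{-j}}$. Then $\Gamma_j\in C_c(\mathbb R^4)$ and $0\le\Gamma_j\uparrow G$. The next lemma says that $G_n$ may be replaced by $\Gamma_j$, even at points sampled from the chaos.

**Lemma 7.** *Fix $0<\theta<1-\kappa/2$. Then*
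$$\eta_j:=\limsup_{n\to\infty}\ \mathbb E\Big[\mu_n^\pm(0)\,\big(|G_n-\Gamma_j|\star\nu_n(0)\big)^\theta\Big]$$
*is finite and tends to $0$ as $j\to\infty$.*

*Proof.* By the symmetry $\xi\to-\xi$, it suffices to treat $\mu_n^+$. Write
$$|G_n-\Gamma_j|\le\big|G_n^{>2^{-j}}-\Gamma_j\big|+\sum_{i>j}H_{2^{-i}},\qquad H_t=\int_t^{2t}p_s^n\,ds .$$
Since $s\mapsto s^\theta$ is subadditive, we can treat the terms separately.

*The first term.* Apply Jensen's inequality for the probability measure $\mu_n^+(0)\,d\mathbb P$, and then (9). For large $n$ the contribution is at most
$$\Big(2\int\big|G_n^{>2^{-j}}-\Gamma_j\big|e^{\alpha^2C_n}\Big)^\theta.$$
The kernels $G_n^{>2^{-j}}$ are bounded uniformly in $n$. So by Lemma 4 the integral converges to a limit that is at most $\int_{|a|>j}Ge^{\alpha^2C}$. This tends to $0$ as $j\to\infty$.

*The terms $H_t$.* We have $\|H_t\|_1\le t$ and $\|H_t\|_\infty\lesssim1/t$. So (7) gives $\int H_te^{\alpha^2C_n^{<t}}\lesssim t$. Put
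$$Z=\alpha\,p^n_t\star W_n(0),\qquad S_t=\alpha^2\int_t^\infty(s-t)p_s^n\,ds,\qquad v=S_t(0).$$
Then $\mathbb E[\alpha W_n(b)Z]=S_t(b)$ and $\mathbb EZ^2=S_{2t}(0)\le v$. By the first bound in (7), $S_t=\alpha^2C_n^{>t}+O(1)$. In particular $e^v\lesssim t^{-\kappa}$.

Since $D(\alpha W_n(0)-Z)=\alpha G_n^{<t}\ge0$, Lemma 6 applies with $Y=\alpha W_n(0)-Z+\alpha W_n(b)$. It gives
$$\mathbb E\big[\mu_n^+(0)e^{-Z}\nu_n^\pm(b)\big]\le\exp\big(\alpha^2C_n(b)-S_t(b)-v+\tfrac12\mathbb EZ^2\big)\lesssim e^{-v/2}e^{\alpha^2C_n^{<t}(b)} .$$
Let $q=\theta/(1-\theta)$. A Gaussian integral gives $\mathbb E[\mu_n^+(0)e^{qZ}]\le e^{(q+q^2/2)v}$. By Hölder's inequality,
$$\begin{aligned}\mathbb E\big[\mu_n^+(0)(H_t\star\nu_n(0))^\theta\big]&\le\mathbb E\big[\mu_n^+(0)e^{-Z}H_t\star\nu_n(0)\big]^\theta\;\mathbb E\big[\mu_n^+(0)e^{qZ}\big]^{1-\theta}\\&\lesssim t^\theta e^{qv/2}\lesssim t^{\theta-\kappa q/2}.\end{aligned}$$
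The last exponent is positive by the choice of $\theta$. So the sum over $t=2^{-i}$, $i>j$, tends to $0$ as $j\to\infty$. ∎

## 5. Existence

By (9), the quadruples $(\mu_n^\pm,\nu_n^\pm)$ are tight as Radon measures on $\mathbb R^4$ with the vague topology.

**Proposition 8.** *Let $(\mu^\pm,\nu^\pm)$ be any subsequential limit in law, and put $\sigma=\gamma(\nu^--\nu^+)$. Almost surely, $u=G*\sigma$ is a solution of (2) of polynomial growth, and $\nu^\pm=e^{\pm\alpha u}\mu^\pm$.*

*Proof.* By Skorokhod's theorem we may assume almost sure convergence. Put $\nu=\nu^++\nu^-$. Fatou's lemma, (9) and Lemma 4 give
$$\mathbb E\,\nu^\pm(da)\le da,\qquad\mathbb E[\nu^\pm(da)\nu^\pm(db)]\le e^{\alpha^2C(a-b)}da\,db. \tag{11}$$
So $\int\langle a\rangle^{-5}d\nu<\infty$ almost surely. Hence $u$ has polynomial growth and $(m^2-\Delta)u=\sigma$.

Fix $0\le f\in C_c(\mathbb R^4)$. Vague convergence implies that $\Gamma_j\star\nu_n^\pm\to\Gamma_j*\nu^\pm$ locally uniformly, for each $j$.

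**Step 1: Lebesgue points.** For $i>1$ we have $0\le\Gamma_i-\Gamma_1\le|G_n-\Gamma_i|+|G_n-\Gamma_1|$. Fatou's lemma, stationarity and Lemma 7 give
$$\mathbb E\int f\,\big((\Gamma_i-\Gamma_1)*\nu\big)^\theta d\mu^\pm\le(\eta_i+\eta_1)\|f\|_1 .$$
Letting $i\to\infty$ shows that, almost surely, $G*\nu<\infty$ at $\mu^\pm$-almost every point.

Every point $a$ with $G*\nu(a)<\infty$ is a Lebesgue point of $u$, with value $G*\sigma(a)$. Indeed, $G^{>t}*\sigma$ is continuous. For $r^2\le t\le1$, the average of $G^{<t}*\nu$ over $B(a,r)$ is at most a constant times
$$p_{r^2}*G^{<t}*\nu(a)\le G^{<2t}*\nu(a),$$
and this tends to $0$ with $t$.

**Step 2: bounded nonlinearities.** Let $T$ be bounded and Lipschitz, so that $|T(s)-T(s')|\lesssim_T|s-s'|^\theta$. We claim that
$$\int f\,T(u_n)\,d\mu_n^\pm\longrightarrow\int f\,T(u)\,d\mu^\pm\quad\text{in probability}. \tag{12}$$
Replace $u_n=G_n\star\sigma_n$ by $\Gamma_j\star\sigma_n$. By Lemma 7, the mean absolute error has $\limsup_n$ at most a constant times $\eta_j\|f\|_1$. For fixed $j$, the new integral converges almost surely to $\int fT(\Gamma_j*\sigma)\,d\mu^\pm$. By Step 1 and dominated convergence, this tends to the right side of (12) as $j\to\infty$. This proves (12).

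**Step 3: the exponential.** Take $T(s)=\min(e^{\pm\alpha s},A)$, so that $0\le e^{\pm\alpha s}-T(s)\le e^{\pm2\alpha s}/A$. By (10), at every point,
$$\mathbb E\big|\nu_n^\pm-T(u_n)\mu_n^\pm\big|\le1/n+1/A .$$
By (12) and Fatou's lemma,
$$\mathbb E\Big|\int f\,d\nu^\pm-\int f\min(e^{\pm\alpha u},A)\,d\mu^\pm\Big|\le\|f\|_1/A .$$
Letting $A\to\infty$ gives $\nu^\pm=e^{\pm\alpha u}\mu^\pm$. ∎

**Proof of Theorem 1(a).** Take two subsequences, and a joint limit in law of the two corresponding quadruples. By Lemma 5, the two limits have the same $\mu^\pm$. By Propositions 8 and 2, they have the same $u$, and hence the same $\nu^\pm$.

By the Gyöngy–Krylov criterion, $\nu_n^\pm$ converges in probability, on the original space, to a limit $\nu^\pm$ that is measurable in $\xi$. By Proposition 8, $u=G*\sigma$ is a solution. By Proposition 2, it is the only one of polynomial growth. ∎

## 6. Regularity and the law on a plane

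**Proof of Theorem 1(b).** Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks, and put $k=\Delta_jG$. By scaling, $\|k\|_1\lesssim4^{-j}$ and $\|k\|_2\lesssim1$.

The Gaussian variables $\Delta_jW(a)=k*\xi(a)$ thus have bounded variance. So $W\in B^{-\delta}_{p,p,\ell}$ for all $\delta>0$ and all large finite $p$. Besov embedding gives the claim for $W$.

For $\Delta_ju=k*\sigma$, use (11) and then (7) with $t=4^{-j-1}$:
$$\mathbb E|\Delta_ju(a)|^2\lesssim\int(|k|*|k|)\,e^{\alpha^2C}\lesssim t^{-\kappa}\big(\|k\|_1^2+t^2\|k\|_2^2\big)\lesssim2^{-2j(2-\kappa)}. \tag{13}$$
Multiply by $2^{2j(2-\kappa-\delta)}\langle a\rangle^{-2\ell}$, integrate in $a$ and sum over $j$. The result is finite. ∎

**Proof of Theorem 1(c).** *The restriction.* By (11), $\mathbb E\,G*\nu(a)\le2/m^2$ for every $a$. Hence $\int\langle z\rangle^{-3}G*\nu(x_0,z)\,dz<\infty$ almost surely. By Step 1 of Proposition 8, $(x_0,z)$ is then a Lebesgue point of $u$ for almost every $z$, and $u(x_0,\cdot)$ is a tempered function.

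*Convergence on the plane.* Fix $a$. By (9) and (11),
$$\mathbb E|u_n(a)-u(a)|\le2\gamma\|G_n-\Gamma_j\|_1+2\gamma\|G-\Gamma_j\|_1+\mathbb E\big|\Gamma_j\star\sigma_n(a)-\Gamma_j*\sigma(a)\big| .$$
The variable in the last term tends to $0$ in probability. It is bounded in $L^2(\Omega)$ by the same two estimates, so the last term tends to $0$. Letting $n\to\infty$ and then $j\to\infty$ gives $\mathbb E|u_n(a)-u(a)|\to0$.

These expectations are bounded by $4\gamma/m^2$, so we can integrate over the plane. Together with Lemma 5, this gives
$$\phi_n(x_0,f)\to\phi(x_0,f)\quad\text{in }L^1(\Omega),\qquad f\in C_c^\infty(\mathbb R^2). \tag{14}$$

*Tightness.* For $f\in\mathcal S(\mathbb R^2)$, Lemma 6 gives
$$\mathbb E\,\phi_n(x_0,f)^2\le\mathbb E\,W_n(x_0,|f|)^2\le\|C_n(0,\cdot)\|_1\|f\|_1\sup_z\sum_{k\in L_n\mathbb Z^2}|f(z+k)|\lesssim\|\langle z\rangle^3f\|_\infty^2 .$$
This bound holds for all $\varepsilon\le1\le\varepsilon N$ and every truncation level $K$. Letting $K\to\infty$ gives the same bound, up to a constant, for $\int\varphi(f)^2d\pi_{\varepsilon,N}$. Applying it to the Hermite functions shows that all these laws are tight in a Hermite–Sobolev space of sufficiently negative order. That space is a separable Hilbert space continuously embedded in $\mathcal S'(\mathbb R^2)$.

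By tightness, (8) and (14), $\pi_{\varepsilon_n,N_n}$ converges weakly to $\pi:=\operatorname{Law}(\sqrt{4\pi}\,\phi(x_0,\cdot))$. The sequence $(\varepsilon_n,N_n)$ was arbitrary, and $\phi$ does not depend on it by (a). This proves the joint limit.

*Iterated limits.* Given $\varepsilon_i\to0$, tightness and a diagonal argument give $N_k\to\infty$ such that $\pi_i=\lim_k\pi_{\varepsilon_i,N_k}$ exists for every $i$. Consider any sequences with this property, and any bounded continuous $F$. Choose $k(i)$ with
$$\varepsilon_iN_{k(i)}\ge i,\qquad|\pi_{\varepsilon_i,N_{k(i)}}(F)-\pi_i(F)|\le1/i.$$
The joint limit then gives $\pi_i(F)\to\pi(F)$. ∎

## Appendix. Comparison with the formulation in [1]

The proof of Theorem 1 is complete. The following remarks reconcile its function classes with those of [1]. Write $H^s_\ell=B^s_{2,2,\ell}$, with $\ell>2$.

**A.1. The Lebesgue point condition.** Let $\kappa<1$. By (b), $u\in H^1_\ell$. The computation (13), with $k$ the kernel of $\Delta_j$, gives $\mu^\pm\in H^{-1}_\ell$. So $\mu^\pm$ do not charge sets of zero $H^1$-capacity. The non-Lebesgue points of an $H^1_{\rm loc}$ function form such a set [16, §4.8]. The $H^1_\ell$ solutions of [1] are therefore solutions in our sense.

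By (b), $u$ also has a Sobolev trace on each plane. This trace is the limit of mollifications, so it agrees with our restriction.

**A.2. Polynomial growth.** Proposition 2 remains true if the solutions are only assumed to be tempered as distributions.

In its notation, put $I(R)=\int_{B(0,R)}|w|$, and let $0<r\le h\le1\le R$. Since $\rho_r$ is radial, $\rho_r-\delta_0$ is the Laplacian of a function supported in $\overline{B(0,r)}$ with $L^1$ norm $O(r^2)$. Testing (3) against a cutoff function therefore gives
$$\int_{B(0,R)}|w-w_r|\lesssim r^2|\tau|\big(B(0,R+h)\big)\lesssim(r/h)^2I(R+2h).$$
Temperedness gives $\int_{B(0,R)}|w_r|\lesssim_w(R/r)^k$ for some $k$. Taking $r/h$ to be a small constant, we obtain
$$I(R)\le c\,(R/h)^k+2^{-k-1}I(R+2h).$$
Iterating with $h=1,\frac12,\frac14,\dots$ gives $I(R)\lesssim_w R^k$. So $w$ has polynomial growth, and $w=0$ as before.

**A.3. Further integrability.** Let $\kappa<1$. Then, almost surely, for all $0\le b\le1$,
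$$e^{\pm b\alpha u}\in H^1_\ell,\qquad\int\langle a\rangle^{-2\ell}e^{\pm(1+2b)\alpha u}\,d\mu^\pm<\infty .$$
For $b<1$ this is the additional assertion of [1, Theorem 4.2].

To prove it, assume $\alpha>0$ and choose $\psi=\langle\epsilon a\rangle^{-2\ell}$ with $\epsilon$ so small that $|\Delta\psi|\le m^2\psi/2$. Put
$$w=e^{\alpha\min(u_+,A)},\qquad T(s)=e^{2\alpha\min(s_+,A)}-1,$$
so that $T(u)=w^2-1$. Test (2) against $\psi T(u)$. This is justified by mollification, since $T(u)$ is bounded, lies in $H^1_\ell$, and has Lebesgue points $\mu^\pm$-almost everywhere. Using $0\le\int_0^sT\le sT(s)$ and $T(u)e^{-\alpha u}\le w$, we get
$$\frac2\alpha\int\psi|\nabla w|^2+\frac{m^2}2\int\psi\,uT(u)+\gamma\int\psi\,T(u)\,d\nu^+\le\gamma\int\psi w\,d\mu^-\lesssim\|w\|_{H^1_\ell}\|\mu^-\|_{H^{-1}_\ell}.$$
Since $uT(u)\ge w^2-e^{2\alpha}$, Young's inequality bounds $\|w\|_{H^1_\ell}$ and $\int\psi w^2d\nu^+$ uniformly in $A$. Letting $A\to\infty$ gives $e^{\alpha u_+}\in H^1_\ell$ and $\int\psi e^{3\alpha u}d\mu^+<\infty$. Together with $u\in H^1_\ell$, these imply the claim for the plus sign. The minus sign is symmetric.
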